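\documentclass[twocolumn,pre,aps,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Exact anisotropic velocity statistics of dilute topological defects under shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the joint distribution of glide and climb velocities in a dilute gas of annihilating dislocations with logarithmic interactions and anisotropic mobility, both during relaxation and under steady shear. The derivation starts from the many-body equations of motion and uses no closure. The inverse cubic tail, which has been regarded as insensitive to anisotropy, holds for the speed and for the velocity component along the less mobile axis. The other component has the tail exponent $4-M_{\min}/M_{\max}$, where $M_{\min}$ and $M_{\max}$ are the principal mobilities. Under shear, the distribution is given in closed form by Bessel functions of order $\mu/2$, with $\mu$ the ratio of glide to climb mobility. For $\mu>1$ it has three different tail exponents: $3$ for climb, $4-1/\mu$ for glide along the drift, and $2+\mu$ for glide against it. All tail amplitudes and the annihilation rate are obtained exactly.
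\end{abstract}

\maketitle

\section{Introduction}

Systems with a broken continuous symmetry relax and flow through the motion of their topological defects~\cite{Pismen99,Bray94}. This motion is intermittent, and the distribution of defect velocities has a broad tail. The same $v^{-3}$ decay has been reported for vortices during phase ordering~\cite{Qian03}, for dislocations in inclined layer convection~\cite{Daniels03}, and in simulations of crystal plasticity~\cite{Ispanovity10}.

There are two established explanations of this law. The first places point defects at random and attributes large velocities to the nearest neighbor~\cite{Groma98,Chavanis00}. Correlations can be included if they are known beforehand~\cite{Ispanovity08}, and a prescribed power-law clustering changes the exponent~\cite{Skaugen16}. The second attributes the tail to annihilating pairs. Mazenko obtained it from a Gaussian closure for the order parameter~\cite{Mazenko97}, and Bray from a scaling argument for the flux of shrinking pairs~\cite{Bray97}.

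Dislocations in stripe patterns move differently across the stripes (glide) and along them (climb). Within the Gaussian closure, anisotropy only rescales the velocity axes, and the exponent is the same in every direction~\cite{Mazenko04}. Simulations of an anisotropic Swift-Hohenberg model found weakly anisotropic distributions, although annihilating pairs approach along a preferred direction~\cite{Qian06}. The work closest to ours is that of Angheluta, Jeraldo and Goldenfeld~\cite{Angheluta12}. From simulations they concluded that the inverse cubic tail holds however anisotropic the motion is. They also found that a transverse shear makes the glide and climb statistics differ. To our knowledge, the distribution under shear has not been derived, and neither has the effect of the direction of approach on the tails.

This paper has three aims: i) to prove that the velocity statistics of a dilute many-body system of point defects is determined by a pair correlation function; ii) to calculate that function exactly for arbitrary mobility anisotropy, with and without shear; iii) to obtain the glide and climb tails together with their amplitudes.

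The tail exponents are collected in Table~\ref{tab}. They depend on one number, the ratio $\mu$ of glide to climb mobility in coordinates where the interaction is isotropic. The inverse cubic law holds for both components only when $\mu=1$. Otherwise pairs collapse along the \emph{less} mobile axis, and the component along that axis keeps the exponent $3$. Large velocities along the other axis come from rare, nearly aligned pairs, whose abundance varies continuously with $\mu$. These results concern point defects at low density and separations larger than the core.

\begin{table}[b]
\caption{Exponents $p$ of the tails $P(v)\sim |v|^{-p}$ under shear. Without shear, the climb column is unchanged and both glide tails have the exponent listed for glide along the drift.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & climb & glide along drift & glide against drift\\
\hline
$\mu>1$ & $3$ & $4-1/\mu$ & $2+\mu$\\
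$\mu=1$ & $3$ & $3$ & $3$\\
$\mu<1$ & $4-\mu$ & $3$ & $3$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~II introduces the dynamics and its dilute limit. Relaxation is solved in Sec.~III and the sheared steady state in Sec.~IV. Section~V gives our conclusions, and the Appendix contains the proofs of convergence.

\section{Defect dynamics}

\subsection{Equations of motion}

We take stripes parallel to the $y$-axis, so that $x$ is the glide direction and $y$ the climb direction. Dislocations of charge $q_i=\pm1$ follow the overdamped dynamics
\begin{equation}\label{eq:N}
\dot{\bm r}_i=q_iU\hat{\bm x}+\sum_{j\ne i}q_iq_j\frac{M\bm r_{ij}}{r_{ij}^2},
\quad M=\mathrm{diag}(M_x,M_y),
\end{equation}
where $\bm r_{ij}=\bm r_i-\bm r_j$ and $M_x,M_y>0$ are constants. Opposite charges are removed in pairs when their distance is at most a core size $a>0$. We assume $aU<\min(M_x,M_y)$.

The drift $U\ge0$ represents the shear. A flow across the stripes builds up a phase gradient along them, which pushes opposite charges in opposite glide directions. We take this force to be uniform and constant, and we leave out the differential advection across a pair.

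The axes in Eq.~(\ref{eq:N}) are scaled so that the interaction is isotropic. Such a scaling does not affect tail exponents. The parameter
\begin{equation}
\mu=M_x/M_y
\end{equation}
is therefore the ratio of the bare mobilities divided by the ratio of the phase stiffnesses. A Ginzburg-Landau equation with anisotropic diffusion has $\mu=1$, because one rescaling makes the whole equation isotropic~\cite{Pismen99}. No symmetry enforces this value when the core has its own anisotropic friction, as it may far from onset or on a lattice.

We study the velocity fluctuation
\begin{equation}
\bm w_i=q_i\dot{\bm r}_i-U\hat{\bm x},
\end{equation}
so that $w_x>0$ means gliding faster than the drift. The symmetry $(\bm r,q)\to(-\bm r,-q)$ gives $\bm w$ the same distribution for both charges.

\subsection{Dilute limit}

At $t=0$ we place $N$ defects of each sign independently and uniformly in a square of side $L$, and set $\rho=N/L^2$. They then move in the whole plane.

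Let $\bm r$ be the position of a positive defect relative to a single partner. If the partner is negative,
\begin{equation}\label{eq:pair}
\dot{\bm r}=2U\hat{\bm x}-2M\bm r/r^2,\qquad \bm w=-M\bm r/r^2.
\end{equation}
If it is positive, $\dot{\bm r}=2M\bm r/r^2$ and $\bm w=M\bm r/r^2$. We denote by $g_-(\bm r,t)$ and $g_+(\bm r,t)$ the densities that these two flows produce from a unit density at $t=0$. Under Eq.~(\ref{eq:pair}), $r$ strictly decreases in the disk $r\le a$. The core therefore only removes that disk and does not change $g_-$ outside it.

Our first result is the following. Fix $t,a,U,M$ and any $n>0$. Let $\Phi$ be bounded, continuous and zero near $\bm w=0$. If $\rho\to0$ and $N\to\infty$ with $L\le\rho^{-n}$, then
\begin{align}\label{eq:dilute}
\frac{\langle\Phi(\bm w_1(t))\rangle}{\rho}\to{}&
\int_{r>a}\Phi\Big(-\frac{M\bm r}{r^2}\Big)g_-\,d^2r\nonumber\\
&+\int\Phi\Big(\frac{M\bm r}{r^2}\Big)g_+\,d^2r .
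\end{align}
Here the average is over initial conditions, and an annihilated defect contributes zero. The interaction is not truncated, and $N$ may grow as $L^{2-\delta}$ for any $0<\delta<2$. The proof is given in the Appendix.

Changing variables in Eq.~(\ref{eq:dilute}) gives the joint density of glide and climb velocities to leading order in $\rho$,
\begin{equation}\label{eq:P}
P(\bm w)=\frac{\rho\,r^4}{M_xM_y}(g_-+g_+),\qquad
\bm r=-\frac{M^{-1}\bm w}{|M^{-1}\bm w|^2},
\end{equation}
where $g_-$ is set to zero for $r\le a$ and we have used that $g_+$ is even.

For like charges, the quantity
\begin{equation}
s=x^2/M_x+y^2/M_y
\end{equation}
obeys $\dot s=4$. Hence $g_+$ vanishes for $s<4t$ and only contributes velocities $O(t^{-1/2})$. The tails come from $g_-$, and the core cuts them off at speeds of order $M_{x,y}/a$.

To describe the range below this cutoff we let $a\to0$, after $\rho\to0$. We write $T[\,\cdot\,]$ for the integral of $g_-$ over the separations satisfying the condition in brackets. The corresponding probability is $\rho T$. A tail has exponent $p$ if $T\propto V^{1-p}$ as the velocity threshold $V\to\infty$. The sign $\simeq$ means that the ratio of the two sides tends to one, and $C$ denotes constants.

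The condition $w_x>V$ defines the disk $r^2<R|x|$, $x<0$, of diameter $R=M_x/V$. For $0<\beta<1$, polar coordinates give
\begin{gather}\label{eq:I}
\int_{\rm disk}\frac{r^2\,d^2r}{|x|^{1+\beta}}=I(\beta)R^{3-\beta},\\
I(\beta)=\frac{B(\frac12,\frac32-\beta)}{3-\beta},\nonumber
\end{gather}
where $B$ is the Euler beta function.

\section{Relaxation statistics}

We first set $U=0$. With the clock $d\tau=2\,dt/r^2$, Eq.~(\ref{eq:pair}) becomes linear and gives
\begin{equation}\label{eq:lin}
x=x_0e^{-M_x\tau},\quad y=y_0e^{-M_y\tau},\quad s=s_0-4t.
\end{equation}
The continuity equation $d\ln g_-/dt=-\nabla\cdot\dot{\bm r}$ reduces to $d\ln(g_-/r^2)/d\tau=M_x+M_y$. Therefore
\begin{equation}\label{eq:g0}
g_-=\frac{r^2e^{(M_x+M_y)\tau}}{x^2e^{2M_x\tau}+y^2e^{2M_y\tau}},
\end{equation}
where $\tau$ is the unique root of
\begin{equation}
\frac{x^2}{M_x}\big(e^{2M_x\tau}-1\big)+\frac{y^2}{M_y}\big(e^{2M_y\tau}-1\big)=4t.
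\end{equation}
The same formulas with $t\to-t$ give $g_+$ for $s>4t$. Both functions depend only on $\bm r/\sqrt t$, so velocities scale as $t^{-1/2}$.

The pairs that have annihilated by time $t$ initially filled the ellipse $s_0<4t$. Its area is $K_0t$, with the rate constant
\begin{equation}
K_0=4\pi\sqrt{M_xM_y}.
\end{equation}

For the tails we take $\alpha=1/\mu<1$. The case $\mu<1$ follows by exchanging $x$ and $y$. We label a pair by its current value of $s$ and by the polar angle $\omega$ of $M^{-1/2}\bm r_0$. Then $g_-d^2r=d^2r_0=(K_0/8\pi)\,ds\,d\omega$.

Put $s=\sigma/V^2$. The condition $|\bm w|>V$ confines $\sigma$ to a bounded interval. At fixed $\sigma$ and $\omega$ with $y_0\ne0$, the limit $V\to\infty$ gives $\tau\to\infty$. Equation~(\ref{eq:lin}) then gives $x/y\to0$, and both $|w_y|/V$ and $|\bm w|/V$ tend to $\sqrt{M_y/\sigma}$. By bounded convergence,
\begin{equation}\label{eq:climb0}
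T[|w_y|>V]\simeq T[|\bm w|>V]\simeq\frac{K_0M_y}{4V^2}.
\end{equation}
This is the inverse cubic law. Its amplitude is set by the annihilation rate, as in Bray's argument~\cite{Bray97}.

For glide we rewrite Eq.~(\ref{eq:g0}) as
\begin{equation}\label{eq:g0b}
g_-=\frac{r^2}{r_0^2}\Big|\frac{x_0}{x}\Big|^{1+\alpha}
\le (4M_yt)^{(\alpha-1)/2}\frac{r^2}{|x|^{1+\alpha}},
\end{equation}
where the bound uses $r_0^2\ge4M_yt$. Let $\bm r=\bm\xi/V$ with $\bm\xi$ fixed and $\xi_x\ne0$. Since $x_0$ is bounded, $y_0=y|x_0/x|^\alpha=O(V^{\alpha-1})$ tends to zero. Hence $|x_0|\to\lambda\equiv\sqrt{4M_xt}$ and
\begin{equation}\label{eq:gsmall}
g_-\simeq\lambda^{\alpha-1}r^2|x|^{-1-\alpha}.
\end{equation}
The bound in Eq.~(\ref{eq:g0b}) justifies integrating this limit over the disk. Equation~(\ref{eq:I}) then yields
\begin{equation}\label{eq:glide0}
T[\pm w_x>V]\simeq I(\alpha)\,\lambda^2\Big(\frac{M_x}{\lambda V}\Big)^{3-\alpha}.
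\end{equation}

The glide exponent is thus $4-\alpha$. A shrinking pair normally closes its glide separation first. To retain a finite angle with the climb axis at distance $r$, it must start within an angle of order $(r/\lambda)^{1-\alpha}$ of the glide axis. This small fraction multiplies the usual weight $V^{-2}$.

\section{Dislocation statistics under shear}

\subsection{Steady-state regime}

For $U>0$ we use units with $U=M_y=1$, in which the unit of length is $M_y/U$. Equation~(\ref{eq:pair}) reads
\begin{equation}\label{eq:shear}
\dot x=2(1-\mu x/r^2),\qquad \dot y=-2y/r^2.
\end{equation}
By symmetry it suffices to consider $y>0$. The trajectories satisfy the Riccati equation
\begin{equation}
y\,\frac{dx}{dy}=\mu x-x^2-y^2 .
\end{equation}
The substitution $x=yf'/f$ turns it into $f''+(1-\mu)f'/y+f=0$. The solutions are $y^\nu$ times a Bessel function of order
\begin{equation}
\nu=\mu/2 .
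\end{equation}

We introduce a modulus $A>0$ and a phase $\theta$ by $J_\nu=A\sin\theta$ and $Y_\nu=-A\cos\theta$, and define
\begin{equation}
h(y)=\nu+\frac{yA'}{A},\qquad k(y)=y\theta'=\frac{2}{\pi A^2}.
\end{equation}
The last equality is the Wronskian identity~\cite{Watson}. The phase increases from $\theta(0^+)=0$ to infinity. It equals $\pi$ at the first positive zero $j$ of $J_\nu$. The small-argument expansions of $J_\nu$ and $Y_\nu$ give
\begin{gather}\label{eq:small}
k\simeq cy^\mu,\quad \theta\simeq k/\mu,\quad c=2^{1-\mu}\pi/\Gamma(\nu)^2,\\
|h|+k=O(y^\gamma)\quad\text{for every }\gamma<\min(\mu,2).\nonumber
\end{gather}

A pair arriving from $x=-\infty$ with impact parameter $b$ corresponds to the solution with $f(b)=0$, namely $f=y^\nu A\sin\Delta$ with $\Delta=\theta(b)-\theta(y)$. Its trajectory is
\begin{equation}\label{eq:traj}
x=h(y)-k(y)\cot\Delta,\qquad 0<\Delta<\pi .
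\end{equation}
Each point with $y>0$ lies on exactly one such curve, whose impact parameter is given by
\begin{equation}\label{eq:b}
\theta(b)=\theta(y)+\mathrm{arccot}\frac{h(y)-x}{k(y)},
\end{equation}
with the arccotangent taken in $(0,\pi)$.

As $y$ decreases from $b$, the angle $\Delta$ increases. If $b>j$, it reaches $\pi$ at a positive height and the pair escapes to $x=+\infty$. If $b<j$, it stays below $\pi$, and Eqs.~(\ref{eq:small}) and (\ref{eq:traj}) show that the pair reaches the origin.

The incoming flux per unit impact parameter is $2U$. Restoring units, the annihilation rate constant is
\begin{equation}\label{eq:K}
K=4jM_y ,
\end{equation}
independently of the drift. At $\mu=1$ we have $j=\pi$, and Eq.~(\ref{eq:K}) is the two-dimensional form of Langevin's recombination rate~\cite{Langevin}. For $\mu\to\infty$ we have $j\simeq\mu/2$, which reproduces the trapping condition $|b|<M_x/2U$ for pure glide.

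The steady pair density $g$ carries this flux along the trajectories,
\begin{equation}\label{eq:flux}
g\,d^2r=2\,db\,dt .
\end{equation}
The Jacobian is $|\dot y|\,\partial x/\partial b$, so that $g=r^2/(y\,\partial x/\partial b)$. Differentiating Eq.~(\ref{eq:traj}), we obtain
\begin{equation}\label{eq:g}
g(x,y)=\frac{b\,k(y)}{y\,k(b)}\;\frac{x^2+y^2}{[x-h(y)]^2+k(y)^2}.
\end{equation}
We show in the Appendix that $g_-(\bm r,t)$ converges weakly to $g$ as $t\to\infty$. In the same limit, $g_+$ ceases to contribute at any nonzero $\bm w$. Equations~(\ref{eq:P}), (\ref{eq:b}) and (\ref{eq:g}) therefore give the full steady distribution of nonzero velocity fluctuations to leading order in $\rho$.

For $\mu=1$ one has $\theta=k=y$ and $h=0$. Then $g=1$ and $P=\rho M_x^2/w^4$, which is the nearest-neighbor law for random positions~\cite{Groma98,Chavanis00}. In what follows $\mu\ne1$ is fixed and $T$ refers to the steady state.

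\subsection{Velocity statistics}

Let $m=\min(1,\mu)$. Equation~(\ref{eq:shear}) gives $d(r^2)/dt\le-2m$ for $r<m/2$. Only captured pairs enter this disk, and they spend a time at most $\delta^2/2m$ within a distance $\delta<m/2$ of the origin. By Eq.~(\ref{eq:flux}),
\begin{equation}\label{eq:ball}
\int_{r<\delta}g\,d^2r\le \frac{K\delta^2}{2m}.
\end{equation}
In particular, the time spent at $|\bm w|>V$ is $O(V^{-2})$ uniformly in $b$. Limits of $V^2T$ can thus be taken one trajectory at a time.

We begin with $\mu>1$ and again write $\alpha=1/\mu$. On a captured trajectory $x=O(y^\gamma)$ with $\gamma>1$, so the final approach is by climb. Then $d(y^2)/dt\to-4$ and $|w_y|\simeq|\bm w|\simeq1/y$. The time spent above the threshold is asymptotically $1/(4V^2)$. Multiplying by the flux $K$ and restoring units,
\begin{equation}\label{eq:climb}
T[|w_y|>V]\simeq T[|\bm w|>V]\simeq\frac{jM_y^2}{V^2}.
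\end{equation}

For the glide tails we put $\bm r=\bm\xi/V$, with $\bm\xi$ fixed and off both axes. Then $h$ and $k$ are negligible compared with $|x|$.

On the upstream side $x<0$, Eq.~(\ref{eq:b}) gives $\theta(b)\simeq k(y)/|x|\to0$. By Eq.~(\ref{eq:small}), both $k(b)/k(y)$ and $(b/y)^\mu$ are asymptotic to $\mu/|x|$. Hence
\begin{equation}\label{eq:up}
g\simeq\mu^{\alpha-1}r^2|x|^{-1-\alpha}.
\end{equation}
On the downstream side $x>0$, we have $\Delta\to\pi$ and $b\to j$, so that
\begin{equation}\label{eq:down}
g\simeq\frac{jc}{k(j)}\,\frac{r^2|y|^{\mu-1}}{x^2}.
\end{equation}
The Appendix shows that these limits may be integrated over the disks $\pm w_x>V$, which have diameter $R=\mu/V$.

Equations~(\ref{eq:I}) and (\ref{eq:up}) give the tail along the drift,
\begin{equation}\label{eq:fwd}
T[w_x>V]\simeq I(\alpha)\frac{M_x^2}{U^2}\Big(\frac UV\Big)^{3-\alpha}.
\end{equation}
This is Eq.~(\ref{eq:glide0}) with the growing length $\lambda$ replaced by $M_x/U$, the distance at which attraction balances the drift.

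The integral of $r^2|y|^{\mu-1}/x^2$ over the other disk is $B(\nu,\nu)R^{\mu+1}/(\mu+1)$. The Wronskian gives $k(j)=\pi j^2J_{\nu+1}(j)^2/2$. The tail against the drift is therefore
\begin{equation}\label{eq:bwd}
T[w_x<-V]\simeq
\frac{8\,(M_y/U)^2}{(\mu+1)\Gamma(\mu)\,jJ_{\nu+1}(j)^2}
\Big(\frac{\nu U}{V}\Big)^{\mu+1}.
\end{equation}

The two glide exponents differ by $(\mu-1)^2/\mu>0$. Fast forward glide comes from nearly head-on encounters. Fast backward glide requires a pair to overshoot, almost stall at the saddle point $x=M_x/U$, $y=0$, and then fall back. For $\mu=2$, for instance, the climb, forward and backward exponents are $3$, $7/2$ and $4$.

We now turn to $\mu<1$. Since $J_{-\nu}=A\sin(\theta+\nu\pi)$, its first positive zero $j_*$ satisfies $\theta(j_*)=\pi-\nu\pi$, and so $j_*<j$. The trajectory with $b=j_*$ has $f\propto y^\nu J_{-\nu}$, which is an even power series with nonzero constant term. It therefore obeys $x=x_*(y)=O(y^2)$. Equation~(\ref{eq:traj}) becomes
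\begin{equation}\label{eq:star}
x=x_*(y)+k(y)\big\{\cot[\theta(j_*)-\theta(y)]-\cot\Delta\big\}.
\end{equation}
For every other captured pair, $x/y^\mu$ tends to a nonzero constant with the sign of $b-j_*$.

The final approach is now by glide, from upstream if $b<j_*$ and from downstream if $j_*<b<j$. Here $d(x^2)/dt\to-4\mu$ and $|w_x|\simeq\mu/|x|$. The time spent above the threshold is asymptotically $\mu/(4V^2)$, which gives
\begin{align}
T[w_x>V]&\simeq j_*M_xM_y/V^2,\\
T[w_x<-V]&\simeq (j-j_*)M_xM_y/V^2.
\end{align}
The tail of the speed is asymptotic to the sum of these two.

For climb we take $\bm r=\bm\xi/V$ with $\xi_y\ne0$. Then $(x-x_*)/k\to0$, and Eq.~(\ref{eq:star}) gives $b\to j_*$ and $\Delta\to\pi-\nu\pi$. Writing Eq.~(\ref{eq:g}) in terms of $\Delta$, we find
\begin{equation}\label{eq:gstar}
g=\frac{b\,r^2\sin^2\Delta}{y\,k(y)k(b)}\simeq\frac{G\,r^2}{|y|^{1+\mu}},
\end{equation}
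with $G=2^{\mu-2}\Gamma(\nu)^2j_*J_\nu(j_*)^2$. Near the origin $b$ is bounded, and so is $b/k(b)\le Cb^{1-\mu}$. Thus $g\le Cr^2|y|^{-1-\mu}$, and dominated convergence applies. Using Eq.~(\ref{eq:I}) with the axes exchanged,
\begin{equation}
T[|w_y|>V]\simeq2G\,I(\mu)\frac{M_y^2}{U^2}\Big(\frac UV\Big)^{3-\mu}.
\end{equation}
This completes Table~\ref{tab}.

\section{Conclusions}

We have obtained the joint distribution of glide and climb velocities for dilute point defects with any mobility ratio, during relaxation and under shear. The speed always has an inverse cubic tail. The component along the more mobile axis has an exponent between $3$ and $4$, so its variance stays finite as the core shrinks, while that of the other component diverges logarithmically. Shear adds a third exponent when glide is the more mobile direction.

The insensitivity to anisotropy proposed in Refs.~\cite{Mazenko04,Angheluta12} holds in this model exactly when the anisotropies of mobility and stiffness coincide. This includes stripes described by an anisotropic Ginzburg-Landau equation. A difference between the glide and climb exponents would measure the mismatch, and it would also fix the annihilation rate through Eq.~(\ref{eq:K}).

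We have not determined $\mu$ for the simulations of Ref.~\cite{Angheluta12}, and our model omits noise, nucleation and motion inside the core. Those simulations contain nucleation and show an excess of glide against the drift. In Eq.~(\ref{eq:pair}), a pair born at $x>M_x/U$ never returns and has $-U<w_x<0$. Such pairs add weight against the drift without changing the tails. Whether the exponents persist at finite density, where three defects can meet, remains open.

\appendix*

\section{Convergence of the pair description}

\subsection{Many-body limit}

We first note that Eq.~(\ref{eq:N}) has a global solution, with simultaneous annihilations resolved in order of the labels. Between annihilations, the energy
\[
-\sum_{i<j}q_iq_j\ln r_{ij}-\frac{U}{M_x}\sum_iq_ix_i
\]
does not increase. The time derivative of $\sum_i\bm r_i\cdot M^{-1}\bm r_i$ is $2\sum_{i<j}q_iq_j+2(U/M_x)\sum_iq_ix_i$, so positions remain bounded over finite times. Opposite charges are at least $a$ apart. A collision of like charges would therefore send the energy to $+\infty$ and cannot occur.

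To prove Eq.~(\ref{eq:dilute}), set $R=\rho^{-1/8}$ and $\epsilon=R^{-1/2}$. Link two defects if their initial distance is at most $R$, and call the connected components clusters. If a given defect belongs to a cluster with more than $Q$ members, then $Q$ others lie within a distance $QR$ of it. This has probability $O(\rho^{3Q/4})$. Since $N\le\rho^{1-2n}$, we can fix $Q$ so that, with probability $1-o(\rho)$, no cluster has more than $Q$ members. Likewise, the cluster of defect $1$ has at most two members with probability $1-O(\rho^{3/2})$.

Next consider the initial sums
\[
\sum_{j:\,r_{ij}>R}q_j\frac{\bm r_{ij}}{r_{ij}^2},\qquad
\sum_{j:\,r_{ij}>R}\frac1{r_{ij}^2}.
\]
Given $\bm r_i$, their terms are independent and bounded by $1/R$. Their variances are $O(\rho|\ln\rho|)$. The first has mean $O(1/L)$, by neutrality, and the second has mean $O(\rho|\ln\rho|)$. By Bernstein's inequality, either one exceeds $\epsilon$ in magnitude with probability at most $C\exp(-R^{1/2}/C)$. With probability $1-o(\rho)$, both are therefore at most $\epsilon$ for every $i$. We work on the intersection of these events.

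We claim that, for small $\rho$, no defect moves farther than $D=(Q+1)W$ up to time $t$. The constant $W$ is independent of $\rho$ and is chosen below. Suppose that the claim holds up to some $t'\le t$. Annihilating partners were then initially within $2D+a<R$ of each other, so they belong to the same cluster.

Consider the velocity induced on a surviving defect $i$ by all other clusters. Each surviving term has changed by at most $CD/r_{ij}(0)^2$. The two initial terms of an annihilated pair cancel up to $C(D+a)/r_{ij}(0)^2$. The initial sum differs from the first sum above by at most $Q$ terms of size $1/R$. The induced velocity is therefore bounded by
\begin{equation}\label{eq:eta}
\eta=C\big[(1+D+a)\epsilon+Q/R\big]\to0 .
\end{equation}
We may assume $\eta\le1$.

Among the $Q$ annuli $lW<|\bm r-\bm r_i(0)|<(l+1)W$, $l=1,\dots,Q$, one is initially free of members of the cluster of $i$. Choose a smooth $\chi\ge0$ supported in this annulus and equal to $1$ on its middle circle. Its first and second derivatives can be bounded by $C/W$ and $C/W^2$.

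The sum $S=\sum_j\chi(\bm r_j)$ over surviving members of the cluster starts at zero and cannot increase at an annihilation. With the symmetrization familiar from point-vortex theory~\cite{Schochet96}, a pair $j,j'$ in the cluster contributes
\[
q_jq_{j'}\big[\nabla\chi(\bm r_j)-\nabla\chi(\bm r_{j'})\big]\cdot\frac{M\bm r_{jj'}}{r_{jj'}^2}
\]
to $\dot S$. This is $O(W^{-2})$ at any separation. Hence
\[
\dot S\le C\big[Q^2/W^2+Q(U+1)/W\big].
\]
We choose $W$ so that the right side is less than $1/t$. Then $S<1$, and defect $i$ cannot reach the middle circle. Its displacement is at most $D-W/2$. By continuity, the claim and Eq.~(\ref{eq:eta}) hold up to time $t$.

There is now a fixed $R_1$ such that $\Phi(\bm w_1)=0$ unless defect $1$ has a partner initially within $R_1$. An isolated pair starting beyond $R_1$ also contributes zero. If there is such a partner, the separation follows the two-body equation with an error at most $2\eta$.

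For almost every initial separation, $\Phi(\bm w_1)$ then tends to its two-body value, uniformly over these errors. This follows from Gronwall's inequality, because the vector field is smooth along the unperturbed trajectory and the circle $r=a$ is crossed transversally. The separations that reach this circle exactly at time $t$ have zero area.

There are $N$ possible negative partners and $N-1$ positive ones, each with density $L^{-2}$. The edge of the square matters with probability $O(R_1/L)$. Dominated convergence over $r_0<R_1$ thus gives the right side of Eq.~(\ref{eq:dilute}).

It remains to check the excluded configurations, which have probability $o(\rho)$. They contribute $o(\rho)$ to $\langle\Phi\rangle$. They also contribute $o(\rho)$ to the sum of two-body values. Indeed, the number $n_1$ of neighbors within $R_1$ satisfies $n_1\le1+n_1(n_1-1)$, and $\langle n_1(n_1-1)\rangle=O(\rho^2)$. This proves Eq.~(\ref{eq:dilute}).

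\subsection{Approach to the steady state}

We use the units of Sec.~IV. Let $F$ be bounded and supported in a bounded part of $r>a$, and let $\bm r(t)$ be the trajectory starting at $\bm r_0$. Since $g$ is stationary,
\[
\int F\,(g_--g)\,d^2r=\int F(\bm r(t))\,[1-g(\bm r_0)]\,d^2r_0 .
\]
Points that can reach the support of $F$ have bounded $|y_0|$, by Eq.~(\ref{eq:b}). They also have $x_0$ bounded above, because $\dot x>0$ for $x>\mu$.

For $x<0$ we have $\dot x\ge2$ and $|\nabla\cdot\dot{\bm r}|\le C/x^2$. Moreover, $g\to1$ far upstream on each trajectory. Therefore $|\ln g(\bm r_0)|\le C/X$ for $x_0<-X$. For large $X$, these points contribute at most $(C/X)\int|F|g\,d^2r$.

The remaining points form a bounded set in $r>a$. On this set Eq.~(\ref{eq:g}) gives $g\le C(1+|y|^{\mu-1})$, which is integrable. Almost every such point is captured or escapes, so its contribution vanishes as $t\to\infty$. Letting $X\to\infty$ afterwards proves the convergence.

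\subsection{Bounds for the glide tails}

Let $\mu>1$, and choose $\gamma$ with
\[
2\mu/(1+\mu)<\gamma<\min(\mu,2).
\]
We split the disks $|w_x|>V$ into two parts.

In the part where $|x|<2(|h|+k)$, Eq.~(\ref{eq:small}) gives $r^2<\mu|x|/V\le Cr^\gamma/V$. By Eq.~(\ref{eq:ball}), its weight is $O(V^{-2/(2-\gamma)})$. This is negligible in both Eqs.~(\ref{eq:fwd}) and (\ref{eq:bwd}), since
\[
2/(2-\gamma)>1+\mu>3-\alpha .
\]

In the other part, $(x-h)^2+k^2\ge x^2/4$. The parameter $b$ is bounded, so $k(b)$, $\theta(b)$ and $b^\mu$ are comparable.

For $x<0$, Eq.~(\ref{eq:b}) gives $\theta(b)\ge k(y)/(2|x|)$. Hence $b/k(b)\le C[k(y)/|x|]^{\alpha-1}$, and $g\le Cr^2|x|^{-1-\alpha}$.

For $x>0$ it gives $\theta(b)>\pi/2$. Hence $b/k(b)\le C$, and $g\le Cr^2|y|^{\mu-1}/x^2$.

These bounds are constant multiples of the limits (\ref{eq:up}) and (\ref{eq:down}), and they are integrable on the disks. Dominated convergence in the variable $\bm\xi$ proves Eqs.~(\ref{eq:fwd}) and (\ref{eq:bwd}).

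\end{document}
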